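# A short proof of the oracle inequality for support vector machines with a reject option

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wegkamp and Yuan proved a sparsity oracle inequality for the $\ell_1$-penalized support vector machine with a reject option. We give a short proof, based on the observation that the excess risk grows linearly on the cone of the restricted eigenvalue condition. The proof needs no weighted empirical process, no peeling and no Young inequality. It also shows that both remainder terms in the inequality can be deleted. In particular, a Bayes discriminant function that is sufficiently sparse in the dictionary is recovered exactly with high probability.

**Keywords:** classification with a reject option; hinge loss; lasso; margin condition; oracle inequalities; sparsity

## 1. Introduction

We revisit the analysis by Wegkamp and Yuan [12] of a binary classifier that may abstain. The data are independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair $(X,Y)\in\mathcal X\times\{-1,+1\}$, and $\eta(x)=\mathbb P\{Y=1\mid X=x\}$. An error costs $1$ and an abstention costs $d\in(0,1/2]$. With the value $0$ standing for abstention, the optimal decision is
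$$
f_0(x)=\mathbf 1\{\eta(x)>1-d\}-\mathbf 1\{\eta(x)<d\}.
$$
Bartlett and Wegkamp [2] proposed estimating $f_0$ through the convex, $a$-Lipschitz loss
$$
\phi(z)=\max\{0,\;1-z,\;1-az\},\qquad a=(1-d)/d.
$$
Write $R(f)=\mathbb E\,\phi(Yf(X))$ and $\hat R(f)=n^{-1}\sum_{i}\phi(Y_if(X_i))$. Given functions $f_1,\dots,f_M$ with $C_F=\max_j\|f_j\|_\infty\in(0,\infty)$, put $\mathsf f_\lambda=\sum_j\lambda_jf_j$, and denote the excess risk by $\Delta(\lambda)=R(\mathsf f_\lambda)-R(f_0)\ge0$. For $r>0$, the estimator is any measurable choice of
$$
\hat\lambda\in\operatorname*{arg\,min}_{\lambda\in\mathbb R^M}\ \{\hat R(\mathsf f_\lambda)+2r\|\lambda\|_1\}.\tag{1.1}
$$

The main result of [12], Theorem 3.3 there, involves margin parameters $\alpha,A$ and a restricted eigenvalue $\kappa=\kappa(\theta,7)$, all recalled in Section 2. Let $0<\delta<1$, $p\ge1$ and
$$
r\ge aC_F\left\{9\sqrt{\frac{2\log 2(M\vee n)}{n}}+\frac{2p\log_2n}{\sqrt{2(M\vee n)}}+\sqrt{\frac{2\log(1/\delta)}{n}}\right\}.\tag{1.2}
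$$
Let $\theta\in\mathbb R^M$ have $\|\theta\|_0$ nonzero entries and satisfy $\|\theta\|_1\le1/(2r)$, $\kappa>0$ and
$$
\big(\kappa^{-2}r^{\alpha/(1+\alpha)}\|\theta\|_0\big)^{(1+\alpha)/(2+\alpha)}<c\tag{1.3}
$$
for a sufficiently small $c=c(C_F,\alpha,A,d)$. The theorem asserts that, for a constant $C$ and with probability at least $1-\delta$,
$$
\Delta(\hat\lambda)+\tfrac12r\|\hat\lambda-\theta\|_1\le3\Delta(\theta)+C\|\mathsf f_\theta-f_0\|_\infty\big(\kappa^{-2}r^2\|\theta\|_0\big)^{(1+\alpha)/(2+\alpha)}+n^{-p}.\tag{1.4}
$$
In [12], condition (1.3) is printed with $\kappa^2$ in place of $\kappa^{-2}$. This is a misprint: the argument there uses $\kappa^{-2}$, and Section 4 shows that the statement with $\kappa^2$ is false.

Under the same hypotheses, and with the same probability, we prove
$$
\Delta(\hat\lambda)+r\|\hat\lambda-\theta\|_1\le3\Delta(\theta).\tag{1.5}
$$

The proof in [12], which develops that of [11], is the only earlier proof of (1.4) known to us. It bounds the $L_2$ distances from $\mathsf f_{\hat\lambda}$ and $\mathsf f_\theta$ to $f_0$ by fractional powers of excess risks and sup-norms, and separates the factors by Young's inequality. We instead eliminate $f_0$ pointwise, before passing to $L_2$. The only sup-norm left is that of $\mathsf f_{\hat\lambda-\theta}$, which is at most $C_F\|\hat\lambda-\theta\|_1$. One factor $\|\hat\lambda-\theta\|_1$ then cancels, and the rest of the argument is linear.

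The other ingredients are known. The pointwise bound is a weak form of Lemma 9 of [2], which we prove directly. Splitting according to the size of the margin goes back to [9], and bounding an $L_2$ norm by $L_1$ and sup-norms is done in [8, 11, 12]. In place of the peeling argument of [11, 12], we localize by convexity, a device due to van de Geer; see [10], [5, Chapter 6] and also [6]. The general results for Lipschitz losses in [1, 6, 10] take a margin or Bernstein inequality as an assumption. They keep an estimation term even when $\mathsf f_\theta=f_0$, so they do not give (1.4).

Section 2 introduces the conditions and, as a by-product, removes the remainder from the population inequality of [12]. Section 3 proves (1.5), and Section 4 contains the example concerning (1.3). The Appendix proves the two lemmas that we need.

## 2. The penalized population minimizer

We start with the two notions that enter (1.3).

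**Definition 2.1 (Classification complexity [12]).** The margin condition holds with exponent $\alpha\ge0$ and constant $A\ge1$ if, for every $t>0$, both $\mathbb P\{|\eta(X)-d|\le t\}$ and $\mathbb P\{|\eta(X)-(1-d)|\le t\}$ are at most $At^\alpha$. The largest such exponent is called the classification complexity.

We use this condition only through the function
$$
G(t)=\mathbb E\,(1-m(X)/t)_+,\qquad m=\min\{|\eta-d|,\ |\eta-(1-d)|\},
$$
with $G(0)=0$. Under the margin condition,
$$
G(t)=\frac1t\int_0^t\mathbb P\{m(X)\le s\}\,\mathrm ds\le\frac{2At^\alpha}{1+\alpha},\qquad t>0.\tag{2.1}
$$

**Definition 2.2 (Restricted eigenvalue [3, 12]).** Put $\omega=\eta(1-\eta)$ and $\|f\|^2=\mathbb E[\omega(X)f^2(X)]$. For $\theta\in\mathbb R^M$ with support $I$ and for $b\ge1$, let
$$
\mathcal C(\theta,b)=\{h\in\mathbb R^M:\|h\|_1\le(1+b)\|h_I\|_1\},\qquad
\kappa^2(\theta,b)=\inf_{0\ne h\in\mathcal C(\theta,b)}\frac{\|\mathsf f_h\|^2}{\|h_I\|_2^2}.
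$$

When $\kappa(\theta,b)>0$, we write $S=S(\theta,b)=\|\theta\|_0/\kappa^2(\theta,b)$. For $\theta=0$, the cone is $\{0\}$ and $S=0$. The Cauchy–Schwarz inequality gives
$$
\|h_I\|_1^2\le S\|\mathsf f_h\|^2,\qquad h\in\mathcal C(\theta,b),\tag{2.2}
$$
and the triangle inequality gives
$$
\|\theta\|_1-\|\theta+h\|_1\le2\|h_I\|_1-\|h\|_1,\qquad h\in\mathbb R^M.\tag{2.3}
$$
Finally, Lemma A.1 shows that for all $\theta,h\in\mathbb R^M$ and $t>0$,
$$
\|\mathsf f_h\|^2\le\frac{dC_F}{t}\|h\|_1\{\Delta(\theta+h)+\Delta(\theta)\}+\frac{C_F^2}{4}G(t)\|h\|_1^2.\tag{2.4}
$$

The following result is Theorem 2.4 of [12], with the same hypotheses and without its remainder term. It is not needed in Section 3.

**Theorem 2.3.** *Let $\lambda(r)$ minimize $R(\mathsf f_\lambda)+r\|\lambda\|_1$, and let the margin condition hold with $0<\alpha<\infty$. Suppose that $\Delta(\theta)\le\Delta(\lambda(r))$, that $\kappa(\theta,1)>0$ and that, with $S=S(\theta,1)$,*
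$$
r\le(2C_F)^{-(2+\alpha)/\alpha}\{4A(2d)^\alpha\}^{-1/\alpha}S^{-(1+\alpha)/\alpha}.\tag{2.5}
$$
*Then $\Delta(\lambda(r))+r\|\lambda(r)-\theta\|_1\le3\Delta(\theta)$.*

**Proof.** Put $h=\lambda(r)-\theta$, $u=\|h_I\|_1$ and $v=\|h\|_1$. We may assume $h\ne0$. By minimality and (2.3),
$$
\Delta(\theta+h)+rv\le\Delta(\theta)+2ru.\tag{2.6}
$$
Hence $v\le2u$, that is, $h\in\mathcal C(\theta,1)$. Condition (2.5) says that $16AC_F^2S(4dC_FSr)^\alpha\le1$. For $t=4(1+1/\alpha)dC_FSr$, it follows from (2.1) that
$$
C_F^2SG(t)\le\frac{(1+1/\alpha)^\alpha}{8(1+\alpha)}\le\frac1{1+\alpha}.
$$
Thus (2.2) and (2.4) give
$$
u^2\le\frac{\alpha}{1+\alpha}\cdot\frac{v}{4r}\{\Delta(\theta+h)+\Delta(\theta)\}+\frac{u^2}{1+\alpha}.
$$
Consequently $r(4u-v)\le4ru^2/v\le\Delta(\theta+h)+\Delta(\theta)$. Adding this to twice (2.6) proves the claim. $\square$

## 3. The penalized empirical minimizer

We now turn to the estimator (1.1). The next theorem uses the function $G$ at a single point and places no bound on $\|\theta\|_1$.

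**Theorem 3.1.** *Let $0<\delta<1$ and*
$$
r\ge aC_F\left\{2\sqrt{\frac{2\log(2M)}{n}}+\sqrt{\frac{2\log(2/\delta)}{n}}\right\}.\tag{3.1}
$$
*Let $\theta\in\mathbb R^M$ satisfy $\kappa(\theta,7)>0$ and, with $S=S(\theta,7)$,*
$$
32C_F^2S\,G(1408\,dC_FSr)\le1.\tag{3.2}
$$
*Then, with probability at least $1-\delta$,*
$$
\Delta(\hat\lambda)+r\|\hat\lambda-\theta\|_1\le3\Delta(\theta).
$$

**Proof.** Write $\mathcal C=\mathcal C(\theta,7)$. For nonzero $h\in\mathcal C$, apply (2.2), then (2.4) with $t=1408\,dC_FSr$, and then (3.2). Since $1408=64\cdot22$, we get
$$
\|h\|_1^2\le64S\|\mathsf f_h\|^2\le\frac{\|h\|_1}{22r}\{\Delta(\theta+h)+\Delta(\theta)\}+\frac12\|h\|_1^2.
$$
Cancelling $\|h\|_1$ gives the linear growth bound
$$
11r\|h\|_1\le\Delta(\theta+h)+\Delta(\theta),\qquad h\in\mathcal C,\tag{3.3}
$$
which is trivial for $h=0$.

Fix a number $B>\Delta(\theta)$ and put
$$
\nu(h)=(R-\hat R)(\mathsf f_{\theta+h})-(R-\hat R)(\mathsf f_\theta).\tag{3.4}
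$$
By Lemma B.1, with probability at least $1-\delta$, the inequality $\sup_{\|h\|_1\le\rho}\nu(h)\le r\rho$ holds for both $\rho=B/r$ and $\rho=2B/r$. We work on this event.

Let $\hat h=\hat\lambda-\theta$. Take $\rho=B/r$ if $\hat h\in\mathcal C$, and $\rho=2B/r$ otherwise. Set $h=\hat h$ if $\|\hat h\|_1\le\rho$, and $h=\rho\hat h/\|\hat h\|_1$ otherwise. Note that $h\in\mathcal C$ if and only if $\hat h\in\mathcal C$. The point $\theta+h$ lies between $\theta$ and $\hat\lambda$, so the convex criterion in (1.1) is no larger there than at $\theta$. By (2.3), this implies
$$
\Delta(\theta+h)+2r\|h\|_1<B+r\rho+4r\|h_I\|_1.\tag{3.5}
$$

If $h\notin\mathcal C$, then $4\|h_I\|_1\le\|h\|_1/2$ and $r\rho=2B$. So (3.5) gives
$$
\Delta(\theta+h)+\tfrac32r\|h\|_1<3B,
$$
and in particular $r\|h\|_1<2B$.

If $h\in\mathcal C$, then $r\rho=B$, and (3.5) gives $\Delta(\theta+h)<2B+2r\|h\|_1$. Substituting this in (3.3) yields $r\|h\|_1<B/3$, and therefore
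$$
\Delta(\theta+h)+r\|h\|_1<2B+3r\|h\|_1<3B.
$$

In both cases $\|h\|_1<\rho$, which forces $h=\hat h$. Hence $\Delta(\hat\lambda)+r\|\hat h\|_1<3B$ with probability at least $1-\delta$. These events decrease as $B\downarrow\Delta(\theta)$, and the theorem follows. $\square$

It remains to check that the hypotheses of [12] imply ours.

**Corollary 3.2.** *Let the margin condition hold with $0\le\alpha<\infty$, and put*
$$
c=\{64AC_F^2(1408\,dC_F)^\alpha\}^{-1/(2+\alpha)}.
$$
*If $r$ satisfies (1.2), $\kappa(\theta,7)>0$ and (1.3) holds, then (1.5) holds with probability at least $1-\delta$. In particular, so does (1.4), for every $C\ge0$.*

**Proof.** Since $\sqrt{\log(2/\delta)}\le\sqrt{\log(2M)}+\sqrt{\log(1/\delta)}$, condition (1.2) implies (3.1). Condition (1.3) reads $S^{1+\alpha}r^\alpha<c^{2+\alpha}$, which implies (3.2) by (2.1). $\square$

The case $\alpha=\infty$, in which $m(X)\ge t_0>0$ almost surely, is also covered. Here $G$ vanishes on $[0,t_0]$, so (3.2) holds whenever $Sr\le t_0/(1408\,dC_F)$. This is the limiting form of (1.3). At the other extreme, $\alpha=0$, condition (1.3) with a small $c$ admits only $\theta=0$, here as in [12], because $S\ge4/C_F^2$ for $\theta\ne0$.

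If $f_0=\mathsf f_\theta$ for a vector $\theta$ as in Theorem 3.1, then $\hat\lambda=\theta$ with probability at least $1-\delta$. In this situation, [12] obtains exact equality for the population minimizer, and an error of at most $2n^{-p}/r$ for $\hat\lambda$. Inequality (3.3) explains the exact recovery: along the cone, $\theta$ is a sharp minimum of the risk. A similar effect of sharp minima is known for sample average approximations in stochastic programming [7].

## 4. An example

We show that $\kappa^{-2}$ cannot be replaced by $\kappa^2$ in (1.3), whatever the constants $c>0$ and $C$.

Let $d=1/4$, $n\ge2$ and $\eta(x)=x$. Let $X=7/8$ with probability $n^{-2}$, and let $X$ be uniform on $[1/4,3/4]$ otherwise. For $t<1/8$, both probabilities in Definition 2.1 equal $2(1-n^{-2})t$. The classification complexity is therefore $\alpha=1$, and we may take $A=8$.

Take $M=1$, $f_1=f_0=\mathbf 1\{x=7/8\}$ and $\theta=1$. Then $C_F=1$ and $\kappa^2=7/(64n^2)$. Let $r$ equal the right side of (1.2) with $p=1$ and $\delta=1/2$, so that $r\to0$ and $nr\to\infty$. For large $n$, we have $\|\theta\|_1\le1/(2r)$, and the version of (1.3) with $\kappa^2$ holds.

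With probability at least $1-1/n$, no $X_i$ equals $7/8$. Then $\hat R(\mathsf f_\lambda)$ does not depend on $\lambda$, and $\hat\lambda=0$. The left side of (1.4) is at least $r/2$, while its right side is $1/n$. So, for large $n$, inequality (1.4) fails with probability at least $1-1/n$.

## Appendix A: Excess risk and the norm of an increment

**Lemma A.1.** *Inequality (2.4) holds for all $\theta,h\in\mathbb R^M$ and $t>0$.*

**Proof.** Fix $x$ and omit it from the notation. The conditional risk $Q(z)=\eta\phi(z)+(1-\eta)\phi(-z)$ is continuous and piecewise linear. Its slopes on $(-\infty,-1)$, $(-1,0)$, $(0,1)$ and $(1,\infty)$ are, respectively,
$$
-\frac{(1-d)\eta}{d},\qquad\frac{d-\eta}{d},\qquad\frac{1-d-\eta}{d},\qquad\frac{(1-d)(1-\eta)}{d}.
$$
They are nonpositive to the left of $f_0$ and nonnegative to its right. Each has absolute value at least $\omega m/d$, because $\omega\le\min\{\eta,1-\eta\}$ and $m\le1-d$. Thus
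$$
\omega m|z-f_0|\le d\{Q(z)-Q(f_0)\},\qquad z\in\mathbb R.
$$
Apply this at $z=\mathsf f_{\theta+h}(x)$ and at $z=\mathsf f_\theta(x)$, add, and take expectations. The triangle inequality gives
$$
\mathbb E[\omega m|\mathsf f_h|]\le d\{\Delta(\theta+h)+\Delta(\theta)\}.\tag{A.1}
$$
Since $1\le m/t+(1-m/t)_+$, $|\mathsf f_h|\le C_F\|h\|_1$ and $\omega\le1/4$, we also have
$$
\omega\mathsf f_h^2\le\frac{C_F\|h\|_1}{t}\,\omega m|\mathsf f_h|+\frac{C_F^2\|h\|_1^2}{4}\,(1-m/t)_+.
$$
Take expectations and use (A.1). $\square$

## Appendix B: A maximal inequality on a fixed ball

We use four textbook facts, which are also the starting point of [12, Appendix B]; see [4, Chapters 2, 6 and 11]. Below, $W_1,\dots,W_n$ are i.i.d., and $\sigma_1,\dots,\sigma_n$ are independent uniform signs, independent of the $W_i$.

1. *Symmetrization.* For a countable, uniformly bounded class of functions $g$, we have $\mathbb E\sup_g\sum_i\{\mathbb Eg(W_i)-g(W_i)\}\le2\,\mathbb E\sup_g\sum_i\sigma_ig(W_i)$.
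2. *Contraction.* If $T\subset\mathbb R^n$ is bounded and each $\psi_i$ is $a$-Lipschitz with $\psi_i(0)=0$, then $\mathbb E\sup_{z\in T}\sum_i\sigma_i\psi_i(z_i)\le a\,\mathbb E\sup_{z\in T}\sum_i\sigma_iz_i$.
3. *Finite maxima.* If $|z_{ij}|\le C_F$, then $\mathbb E\max_{j\le M}|\sum_i\sigma_iz_{ij}|\le C_F\sqrt{2n\log(2M)}$.
4. *Bounded differences.* If changing one argument changes $Z=Z(W_1,\dots,W_n)$ by at most $\gamma$, then $\mathbb P\{Z>\mathbb EZ+x\}\le\exp\{-2x^2/(n\gamma^2)\}$ for $x>0$.

**Lemma B.1.** *Fix $\theta\in\mathbb R^M$ and $\rho>0$, and let $Z=\sup_{\|h\|_1\le\rho}\nu(h)$, with $\nu$ as in (3.4). If $r$ satisfies (3.1), then $\mathbb P\{Z>r\rho\}\le\delta/2$.*

**Proof.** The computation is standard; compare [10, Appendix]. By continuity, the supremum may be taken over a countable set. Apply fact 1, and then, conditionally on the data, facts 2 and 3 with $\psi_i(z)=\phi(Y_i\mathsf f_\theta(X_i)+Y_iz)-\phi(Y_i\mathsf f_\theta(X_i))$. This gives
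$$
\mathbb EZ\le\frac{2a}{n}\,\mathbb E\sup_{\|h\|_1\le\rho}\sum_{i=1}^n\sigma_i\mathsf f_h(X_i)
=\frac{2a\rho}{n}\,\mathbb E\max_{j\le M}\Big|\sum_{i=1}^n\sigma_if_j(X_i)\Big|
\le2aC_F\rho\sqrt{\frac{2\log(2M)}{n}}.
$$
On the ball, $|\phi(y\mathsf f_{\theta+h}(x))-\phi(y\mathsf f_\theta(x))|\le aC_F\rho$. So fact 4 applies with $\gamma=2aC_F\rho/n$, and $Z$ exceeds $\mathbb EZ+aC_F\rho\sqrt{2\log(2/\delta)/n}$ with probability at most $\delta/2$. By (3.1), this threshold is at most $r\rho$. $\square$
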